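\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\bh}{\mathbf h}

\title[Normalized solutions at every mass]{Normalized Solutions at Every Mass and in Every Dimension for the Fractional-Logarithmic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $(-\Delta)^{s+\log}u+\lambda u=|u|^{p-2}u$ in $\R^N$ under the constraint $\|u\|_2=c$. We show that a solution exists for all $N\ge1$, $0<s<1$, $c>0$ and all finite exponents $2<p\le2_s^*$. There are infinitely many, except possibly when $N=1$ and $p\le2+4s$. Bounded solutions of a fixed norm with $\lambda\to+\infty$ exist if and only if $2+4s/N<p\le2_s^*$. In this range, Sobolev endpoint included, we construct for every large $k$ a solution made of $k$ collinear peaks of alternating sign, held in equilibrium by the change of sign of the kernel. This settles the one-dimensional case left open by Gouasmia and Hajaiej. For $N\ge2$ it gives infinitely many nonradial solutions at every mass.
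\end{abstract}

\maketitle

\section{Introduction}

For $0<s<1$, the fractional Laplacian has symbol $|\xi|^{2s}$ and is given by a singular integral with the positive kernel $C(N,s)|x|^{-N-2s}$. Its derivative with respect to $s$ is the fractional-logarithmic Laplacian $\mathscr L=(-\Delta)^{s+\log}$ of Chen, Chen and Hauer \cite{CCH}; see also \cite{Chen} for related potential theory. The symbol and the singular kernel of $\mathscr L$ are
\begin{equation}\label{kernel}
\ell(\xi)=|\xi|^{2s}\ln|\xi|^2,\qquad
2C(N,s)\frac{\ln(r_*/|x|)}{|x|^{N+2s}},
\end{equation}
where $2\ln r_*=\partial_s\ln C(N,s)$. The symbol attains its minimum $-1/(es)$ on the sphere $|\xi|=r_s:=e^{-1/(2s)}$, and the kernel changes sign at $|x|=r_*$.

Standing waves $e^{i\lambda t}u(x)$ of mass $c^2$ for the associated focusing Schr\"odinger equation correspond to pairs $(u,\lambda)$ with
\begin{equation}\label{P}\tag{$P_c$}
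\mathscr Lu+\lambda u=|u|^{p-2}u\quad\text{in }\R^N,\qquad \|u\|_2=c .
\end{equation}
This problem was studied by Gouasmia and Hajaiej \cite{GH}. Let $2_s^*=2N/(N-2s)$ if $N>2s$, and $2_s^*=\infty$ otherwise. They obtained:
\begin{itemize}
\item a global energy minimizer for every $c$, if $2<p\le2+4s/N$ \cite[Corollary 2.10]{GH};
\item a solution for small $c$, if $2+4s/N<p<2_s^*$ \cite[Theorem 2.8]{GH};
\item infinitely many radial solutions for every $c$, if $N\ge2$ and $2+4s/N<p\le2_s^*$ \cite[Theorem 2.9]{GH}.
\end{itemize}
The last result adapts the linking scheme of \cite{BV} and depends on radial compactness. As the remark closing Section 5 of \cite{GH} points out, it leaves out dimension one. For $N=1$, existence thus remained open at large mass when $p>2+4s$, and at every mass when $p=2_s^*$.

We remove the restriction on the dimension, and we show that the range of exponents in the third result is optimal for its conclusion $\lambda\to+\infty$. Our solutions are of a different kind from those of \cite{GH}. For large $\lambda$, a single peak is very narrow, and it has very small mass if $p>2+4s/N$. By \eqref{kernel}, two peaks of opposite sign repel each other at short distance and attract each other at long distance. We show that alternating chains of any length can be balanced, and we reach the mass $c^2$ by using many peaks.

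There are two main difficulties. First, the number of peaks grows like a power of $\lambda$, so every estimate must be uniform in that number. Second, all peaks interact at the same order, so the balancing conditions do not reduce to nearest neighbors. We control them by a Laplace transform. At the Sobolev endpoint, each peak also has a free scale, which is fixed by the competition between the logarithm and the multiplier.

The construction is a Lyapunov--Schmidt reduction, as developed for fractional equations in \cite{DPW}. It relies on the nondegeneracy theorems of \cite{FL,FLS,DPS}. Balanced configurations of peaks of both signs for an autonomous local equation appear in \cite{MPW}. Ackermann and Weth \cite{AW} reached a prescribed mass by gluing many peaks, for a local equation with a periodic potential. The use of local Poho\v zaev identities to solve a reduced problem is taken from works such as \cite{PWY}. In the present problem there is no potential, and the operator alone determines the positions.

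Two questions are not settled here. We do not know whether there are infinitely many solutions at a fixed mass when $N=1$ and $p\le2+4s$; in that case we prove only that their number grows at least linearly with the mass. We also make no claim that our solutions are ground states.

\medskip
\noindent\textbf{Outline of the paper.} \textbf{Section 2} fixes the notation and states the results. \textbf{Section 3} treats the exponents $p\le2+4s/N$ by a genus argument. \textbf{Section 4} constructs the chains and completes the proofs. The \textbf{Appendix} contains the Poho\v zaev identities.

\section{Preliminaries and Main Results}

Throughout, $N\ge1$, $0<s<1$ and $2<p<\infty$. Functions are real-valued, the Fourier transform is unitary, $\jp x=(1+|x|^2)^{1/2}$ and $f(v)=|v|^{p-2}v$. Put
\[
A(u)=\int\ell|\widehat u|^2,\quad q(u)=\int|\xi|^{2s}|\widehat u|^2,\quad P(u)=\|u\|_p^p,\quad I=\frac A2-\frac Pp .
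\]
The energy space is $H^{s+\log}=\{u\in L^2:A(u)<\infty\}$, and $H^1\subset H^{s+\log}\subset H^s$. For each $\lambda>1/(es)$, the form $A+\lambda\|\cdot\|_2^2$ defines an equivalent Hilbert norm on it. Since $\ell-L|\xi|^{2s}$ is bounded below,
\begin{equation}\label{Aq}
A(u)\ge Lq(u)-C_L\|u\|_2^2\qquad\text{for every }L>0.
\end{equation}
Solutions are weak solutions in $H^{s+\log}\cap L^p$. They satisfy $A(u)+\lambda c^2=P(u)$. Two solutions are called \emph{distinct} if they are not related by an isometry of $\R^N$ and possibly a change of sign. Writing $x=(x_1,x')$, we call a function \emph{axial} if it depends only on $(x_1,|x'|)$. This is no restriction when $N=1$.

\begin{definition}
A bounded continuous axial function $u$ is a \emph{$k$-chain} if there are disjoint closed balls $B_1,\dots,B_k$, centered in this order on the $x_1$-axis, with the following properties. The set $E=\{|u|\ge\frac12\|u\|_\infty\}$ contains the centers and is contained in $\bigcup B_j$, and $(-1)^ju>0$ on $E\cap B_j$.
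\end{definition}

Chains with different $k$ are distinct. Indeed, if a function is a chain in two ways, then by convexity and the alternation of signs each ball of one family contains at most one center of the other. If $N\ge2$ and $k\ge2$, a $k$-chain is not radial about any point $z$. Otherwise the sphere about $z$ through the $j$th center, which is connected, would lie in $B_j$, and $z$ would belong to every $B_j$.

Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge1$, $0<s<1$ and $c>0$.
\begin{enumerate}
\item If $2+4s/N<p\le2_s^*$, then for every sufficiently large $k$ problem \eqref{P} has a solution $(u_k,\lambda_k)$ such that $u_k\in H^1\cap L^\infty$ is a $k$-chain. As $k\to\infty$,
\[
\lambda_k=k^{\frac{2s(p-2)}{N(p-2)-4s}+o(1)}\to+\infty,\qquad I(u_k)\to+\infty .
\]
\item For every other $p>2$, the multipliers of the bounded solutions of \eqref{P} are bounded above.
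\end{enumerate}
\end{theorem}

The second result concerns multiplicity at lower exponents.

\begin{theorem}\label{sub}
Let $2<p\le2+4s/N$.
\begin{enumerate}
\item If $N\ge2$, then \eqref{P} has infinitely many distinct radial solutions for every $c>0$.
\item For every $N\ge1$ there is $c_0=c_0(N,s,p)>0$ such that \eqref{P} has a $k$-chain solution whenever $1\le k\le c^2/c_0^2$.
\end{enumerate}
\end{theorem}

Together with the minimizers of \cite[Corollary 2.10]{GH}, which are needed only for $N=1$, $p\le2+4s$ and $c<c_0$, these theorems cover the whole range.

\begin{corollary}
Problem \eqref{P} has a solution for all $N\ge1$, $0<s<1$, $2<p\le2_s^*$ and $c>0$. It has infinitely many distinct solutions, except possibly when $N=1$ and $p\le2+4s$.
\end{corollary}

The peaks are modeled on solutions of
\begin{equation}\label{limit}
(-\Delta)^sU+\eta_0U=U^{p-1}.
\end{equation}
We distinguish case (S), where $p<2_s^*$ and $\eta_0=1$, from case (C), where $p=2_s^*$ and $\eta_0=0$. The following facts are known.

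\begin{proposition}\label{nondeg}
Equation \eqref{limit} has a smooth, positive, radial, strictly decreasing solution $U$ with the following properties. Let $L_U=(-\Delta)^s+\eta_0-f'(U)$.
\begin{itemize}
\item[(S)] $U\in H^{1+2s}$, $U\le C\jp x^{-N-2s}$, and the kernel of $L_U$ in $L^2$ is spanned by $\partial_1U,\dots,\partial_NU$ \textup{(\cite{FL}; \cite[Proposition 3.1 and Theorem 3]{FLS})}.
\item[(C)] $U$ is a multiple of $\jp x^{2s-N}$, and the bounded solutions of $L_U\psi=0$ are the linear combinations of $\partial_1U,\dots,\partial_NU$ and $x\cdot\nabla U+\frac NpU$ \textup{\cite{DPS}}.
\end{itemize}
\end{proposition}

\section{Normalized Solutions in the Mass-Subcritical and Mass-Critical Cases}

In this section $p\le2+4s/N$. The fractional Gagliardo--Nirenberg inequality gives $P\le C_c(1+q)$ on $\{\|u\|_2=c\}$. By \eqref{Aq}, $I$ is coercive and bounded below on this sphere, and $P-A$ is bounded above on it. Since $\lambda c^2=P-A$ for solutions, this proves Theorem \ref{main}(2) for these exponents.

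\begin{proof}[Proof of Theorem \ref{sub}(1)]
Let $\mathcal S$ be the set of radial $u\in H^{s+\log}$ with $\|u\|_2=c$. Let $E_k$ be the infimum of $\max_KI$ over the compact symmetric sets $K\subset\mathcal S$ of genus at least $k$. If the $E_k$ are finite and the Palais--Smale condition holds at these levels, then the even functional $I|_{\mathcal S}$ has infinitely many pairs of critical points \cite{Sz}. They solve \eqref{P} by rotational invariance.

\emph{Step 1: compactness below $-c^2/(2es)$.} A Palais--Smale sequence $(u_n)$ at such a level is bounded. Its approximate multipliers satisfy
\[
\lambda_nc^2=(1-2/p)P(u_n)-2I(u_n)+o(1),
\]
so a subsequence tends to some $\lambda>1/(es)$. The radial subspace of $H^s$ embeds compactly in $L^p$ \cite{Lions}. Hence $(\mathscr L+\lambda)u_n$ converges in the dual space along a subsequence, and therefore $u_n$ converges.

\emph{Step 2: $E_k<-c^2/(2es)$.} We use a radial version of the oscillating trial functions of \cite{GH}. For $\phi$ in the unit sphere of a fixed $k$-dimensional subspace of $C_c^\infty(1,2)$, put
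\[
u(x)=L^{-1/2}|x|^{(1-N)/2}\phi(|x|/L)\cos(r_s|x|).
\]
As $L\to\infty$, uniformly in $\phi$, we have $\|u\|_2\asymp1$ and $\|(\Delta+r_s^2)u\|_2=O(L^{-1})$. Moreover, $\ell+1/(es)\le C(|\xi|^2-r_s^2)^2$, and H\"older's inequality on $\{|x|\le 2L\}$ bounds $P(u)$ from below. Thus
\[
I\Big(\frac{cu}{\|u\|_2}\Big)\le-\frac{c^2}{2es}+CL^{-2}-C^{-1}L^{-N(p-2)/2}.
\]
Since $N(p-2)/2\le2s<2$, the claim follows for large $L$.
\end{proof}

\section{Normalized Solutions in the Mass-Supercritical Case}

The construction below is valid for all $2<p\le2_s^*$. The condition $p>2+4s/N$ enters only at the end. Put
\[
\alpha=N+2s,\qquad\gamma=N+s,\qquad\varphi(r)=-r^{-\alpha}\ln r .
\]

\subsection{The balance of an alternating chain}
Given positive gaps $g=(g_1,\dots,g_{k-1})$, let $d_{ij}=g_i+\dots+g_{j-1}$ for $i<j$, and let $d_{ii}=0$. The force across the $n$th gap will be proportional, at leading order, to
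\[
T_n(g)=\sum_{i\le n<j}(-1)^{j-i-1}\varphi'(d_{ij}).
\]

\begin{lemma}\label{balance}
There are $0<a<1<b$ and $\kappa_0>0$, depending only on $\alpha$, such that for all $1\le n<k$ and $g\in[a,b]^{k-1}$,
\[
T_n(g)\le-\kappa_0\ \text{ if }g_n=a,\qquad T_n(g)\ge\kappa_0\ \text{ if }g_n=b .
\]
\end{lemma}

\begin{proof}
Differentiate $r^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty y^{\alpha-1}e^{-ry}dy$ in $\alpha$ and then in $r$. With $\ln y_0=\Gamma'(\alpha)/\Gamma(\alpha)$, this gives
\[
\Gamma(\alpha)\varphi'(r)=\int_0^\infty y^\alpha\ln(y_0/y)e^{-ry}dy .
\]
Since $d_{ij}=d_{in}+g_n+d_{n+1,j}$, we obtain
\[
\Gamma(\alpha)T_n=\int_0^\infty y^\alpha\ln(y_0/y)e^{-g_ny}W(y)\,dy,
\]
where
\[
W(y)=\Big(\sum_{i\le n}(-1)^{n-i}e^{-yd_{in}}\Big)\Big(\sum_{j>n}(-1)^{j-n-1}e^{-yd_{n+1,j}}\Big).
\]
Each factor is an alternating sum of decreasing terms. Its first term is $1$, and its second term, if present, is at most $e^{-ay}$. Hence $(1-e^{-ay})^2\le W(y)\le1$.

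If $g_n=a$ and $1/a>y_0$, then
\[
\Gamma(\alpha)T_n\le\int_0^{y_0}y^\alpha\ln\frac{y_0}y\,dy-e^{-2}(1-e^{-1})^2\int_{1/a}^{2/a}y^\alpha\ln\frac y{y_0}\,dy .
\]
Fix $a$ so small that the right side is negative. If $g_n=b$, we keep only the part $y<y_0/2$ of the positive contribution and find
\[
\Gamma(\alpha)T_n\ge C_a^{-1}e^{-by_0/2}-Ce^{-(b-1)y_0}.
\]
This is positive for large $b$.
\end{proof}

The numbers $a,b$ are now fixed. Since $\gamma>1$, we have, uniformly in $k$, $n$ and $g\in[a,b]^{k-1}$,
\begin{equation}\label{abssum}
\sum_{i\le n<j}|\varphi'(d_{ij})|\le C\sum_{i\le n<j}d_{ij}^{-\gamma-1}\le C\sum_{l\ge1}l^{-\gamma}<\infty .
\end{equation}

\subsection{Rescaling and the Green function}
We introduce a small parameter $t\in(0,t_0]$ and three continuous functions $\eta,\delta,M$ of $t$:
\begin{align*}
\text{(S)}\quad&\eta=1,&&M=\|U\|_2^2,&&\delta=t;\\
\text{(C)}\quad&\eta=t,&&M=\int\frac{|\widehat{U^{p-1}}|^2}{(|\xi|^{2s}+\eta)^2}\,d\xi,&&\delta=\frac{2s\eta M}{\|U\|_p^p}.
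\end{align*}
In case (C) we have $C^{-1}\le M\le C\eta^{-2}$. Also $\delta\le C\eta^\kappa$ for small $\kappa>0$, because $(|\xi|^{2s}+\eta)^2\ge\eta^{1-\kappa}|\xi|^{2s(1+\kappa)}$ and $N>2s$. Set
\[
\eps=e^{-1/\delta},\qquad R=r_*/\eps,\qquad\Lambda=2\eps^{-2s}/\delta .
\]
In both cases, as $t\to0$,
\begin{equation}\label{logs}
R\to\infty,\qquad\delta\ln(1/\eta)\to0,\qquad\eta^{-1}+\delta^{-1}+M\le C(\ln R)^C .
\end{equation}
Thus powers of $\eta^{-1}$ and $\delta^{-1}$ are absorbed by any negative power of $R$.

Under the substitution
\begin{equation}\label{rescale}
u(x)=\Lambda^{1/(p-2)}v(x/\eps),\qquad\lambda=\eta\Lambda,
\end{equation}
the equation in \eqref{P} becomes
\[
m(D)v=f(v),\qquad m=\sigma+\eta,\qquad\sigma(\xi)=|\xi|^{2s}(1+\delta\ln|\xi|).
\]

\emph{Conventions.} The positive constants $C$ and $\kappa$ depend only on $N,s,p$. The symbol $o(1)$ refers to $t\to0$, and it is uniform in the number of peaks and in all other parameters. The number $t_0$ will be decreased finitely many times.

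Let $G$ and $G_0$ be the convolution kernels of the multipliers $1/m$ and $1/(|\xi|^{2s}+\eta_0)$, and let $\mathcal G=|x||\nabla G|$. Let $\cH$ be the Banach space of continuous axial functions with
\[
\|h\|:=\sup_x\jp x^\gamma|h(x)|<\infty .
\]
Put $\beta=\gamma$ in case (S), and $\beta=N-2s$ in case (C). In both cases
\begin{equation}\label{beta}
\beta\le\gamma<\beta(p-1),\qquad U\le C\jp x^{-\beta}.
\end{equation}

\begin{lemma}\label{green}
For small $t$ we have $m\ge(\eta+|\xi|^{2s})/3$. The kernel $G$ is radial, smooth away from $0$, and depends continuously on $t$ in $L^1$. Moreover, $\|G\|_1+\|\mathcal G\|_1\le C\eta^{-2}$. For $h\in\cH$,
\begin{gather}
(|G|+\mathcal G)*|h|\le C\eta^{-2}\|h\|\jp x^{-\gamma},\label{c1}\\
|G*h|+|G_0*h|\le C\|h\|\jp x^{-\beta},\qquad\|(G-G_0)*h\|_\infty=o(1)\|h\|.\label{c2}
\end{gather}
Finally, with $\cN=C(N,s)\delta\eta^{-2}R^{-\alpha-1}$,
\begin{equation}\label{tail}
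\nabla G(Rx)=\cN\Big(\varphi'(|x|)\frac x{|x|}+o(1)|x|^{-\gamma-1}\Big)\qquad\text{for }|x|\ge a/8 .
\end{equation}
\end{lemma}

\begin{proof}
We use a standard dyadic estimate. Suppose that a symbol $w$ satisfies $|\partial^\nu w|\le C_\nu\sum_i|\xi|^{\tau_i-|\nu|}$ for all $\nu$, with finitely many exponents $\tau_i>-N$. Integration by parts bounds the kernel of the piece $|\xi|\sim2^n$, and $|x|$ times its gradient, by $C_J\sum_i2^{n(N+\tau_i)}(1+2^n|x|)^{-J}$ for every $J$. Summing in $n$, we see that the kernel $K_w$ of $w$ satisfies
\begin{equation}\label{dyadic}
|K_w|+|x||\nabla K_w|\le C\sum_i|x|^{-N-\tau_i}\qquad(x\ne0).
\end{equation}
If all $\tau_i<0$, the series converges in $L^1_{\rm loc}$, so $K_w$ has no singular part at $0$.

Let $\bar\sigma=|\xi|^{2s}(1+\delta|\ln|\xi||)$. For $|\xi|\ge\sqrt\eps$ we have $\sigma\ge\bar\sigma/3$. For $|\xi|\le\sqrt\eps$ we have $\bar\sigma\le C\eps^{s/2}\le\eta/2$, by \eqref{logs}. Hence $m\ge(\eta+\bar\sigma)/3$. Since $|\partial^\nu\sigma|\le C_\nu|\xi|^{-|\nu|}\bar\sigma$, it follows that $|\partial^\nu m^{-1}|\le C_\nu|\xi|^{-|\nu|}m^{-1}$.

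Put $\varsigma=s$ in case (S), and $\varsigma=2s$ in case (C). Then $\varsigma<N$ and $m^{-1}\le C|\xi|^{-\varsigma}$, so
\begin{equation}\label{g1}
|G|+\mathcal G\le C|x|^{\varsigma-N}.
\end{equation}
Next, write
\[
\frac1m=\frac1\eta-\frac\sigma{\eta m}=\frac1\eta-\frac\sigma{\eta^2}+\frac{\sigma^2}{\eta^2m},
\]
and note that $\bar\sigma\le C(|\xi|^s+|\xi|^{3s})$ and $\bar\sigma^2\le C(|\xi|^{3s}+|\xi|^{5s})$. For $|x|\ge1$, estimate \eqref{dyadic} gives
\begin{equation}\label{g2}
|G|+\mathcal G\le C\eta^{-2}|x|^{-\gamma},\qquad|\nabla G+\eta^{-2}\nabla K_\sigma|\le C\eta^{-3}|x|^{-N-1-3s}.
\end{equation}
By \eqref{kernel} and the definition of $R$,
\[
-K_\sigma(x)=C(N,s)\frac{1+\delta\ln(r_*/|x|)}{|x|^{\alpha}}=C(N,s)\,\delta R^{-\alpha}\varphi(|x|/R).
\]
This proves \eqref{tail}, since $\eta^{-1}\delta^{-1}R^{-s}\to0$.

The $L^1$ bounds, \eqref{c1} and the first part of \eqref{c2} follow from \eqref{g1} and \eqref{g2}, together with
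\[
\jp x^{-\gamma}*\jp x^{-\gamma}\le C\jp x^{-\gamma},\qquad |x|^{\varsigma-N}*\jp x^{-\gamma}\le C\jp x^{\varsigma-N}.
\]
Each dyadic piece of $G$ is continuous in $t$ and tends, as $t\to0$, to the corresponding piece of $G_0$. Dominated convergence gives continuity in $L^1$ for $t>0$, and $G\to G_0$ in $L^1_{\rm loc}$. With \eqref{g1}, the latter proves the second part of \eqref{c2}.
\end{proof}

\subsection{A reduction that is uniform in the number of peaks}
Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $Y_1=\partial_1U$ and $Y_0=x\cdot\nabla U+\frac NpU$. Let $\mathcal Y$ be the span of $Y_1$ in case (S), and of $Y_0,Y_1$ in case (C). Put $\cZ=\chi\mathcal Y\subset C_c^\infty$, and let $\Pi$ be the $L^2$-orthogonal projection onto $\cZ$, extended to bounded functions. The $L^2$ pairing between $\cZ$ and $\mathcal Y$ is nondegenerate, because $\int\chi Y^2>0$ for $0\ne Y\in\mathcal Y$.

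By \eqref{beta} and \eqref{c2}, the map $\Phi(h)=f(G_0*h)$ is of class $C^1$ on $\cH$. It fixes $U^{p-1}$.

\begin{lemma}\label{iso}
The operator
\[
\mathbb T(\phi,\zeta)=\big(\phi-f'(U)\,G_0*\phi-\zeta,\ \Pi(G_0*\phi)\big)
\]
is an isomorphism of $\cH\times\cZ$.
\end{lemma}

\begin{proof}
For $\|\phi\|\le1$, the functions $f'(U)\,G_0*\phi$ are equicontinuous and are $O(\jp x^{-\beta(p-1)})$. By \eqref{beta}, $\mathbb T$ is therefore a compact perturbation of the identity, and it suffices to prove injectivity.

Suppose that $\mathbb T(\phi,\zeta)=0$. Each $Y\in\mathcal Y$ satisfies $Y=G_0*(f'(U)Y)$. Testing the first equation with $Y$ gives $\int\zeta Y=0$, so $\zeta=0$. Then $\psi=G_0*\phi$ is a bounded axial solution of $L_U\psi=0$, and it lies in $L^2$ in case (S). By Proposition \ref{nondeg}, $\psi\in\mathcal Y$. Since $\Pi\psi=0$, we get $\psi=0$, and hence $\phi=0$.
\end{proof}

Let $k\ge1$ and $g\in[a,b]^{k-1}$. In case (C), let $\mu\in[1-\tau,1+\tau]^k$, where $\tau$ is small and is fixed before $t_0$. In case (S), put $\mu_j=1$. Write $U_{\mu_j}=\mu_j^{-N/p}U(\cdot/\mu_j)$; this function solves \eqref{limit}. Define
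\begin{gather*}
z_j=Rd_{1j}e_1,\qquad B_j=\{|x-z_j|\le\sqrt R\},\\
\rho_j=\jp{x-z_j}^{-\gamma},\qquad\rho=\sum_j\rho_j .
\end{gather*}
If $z_j$ is a center nearest to $x$, then $|x-z_i|\ge aR|i-j|/2$ for all $i$. Hence
\begin{equation}\label{rho}
\sum_{i\ne j}\rho_i(x)\le CR^{-\gamma}\ \text{ for such }j,\qquad\rho\le CR^{-\gamma/2}\ \text{ outside }\bigcup_iB_i .
\end{equation}
With $\chi_j=\chi((x-z_j)/\sqrt R)$, the functions
\[
\pi_j=\chi_j+\Big(1-\sum_i\chi_i\Big)\frac{\rho_j}\rho
\]
form a partition of unity. We have $\pi_j=1$ on $B_j$ and $\pi_j=0$ on the other balls. By \eqref{rho}, $0\le\pi_j\le3\rho_j/\rho$ everywhere.

Give $\cH^k$ the maximum norm. For $\bh=(h_j)\in\cH^k$, put
\begin{gather*}
h=\sum_j(-1)^jh_j(\cdot-z_j),\qquad v=G*h,\qquad V_j=(-1)^jv(\cdot+z_j),\\
\Phi_j(\bh)=\pi_j(\cdot+z_j)f(V_j).
\end{gather*}
For $\bh$ in a bounded set, \eqref{c1} and \eqref{rho} give
\begin{equation}\label{vb}
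|h|\le C\rho,\qquad|v|\le C\eta^{-2}\rho,\qquad|V_j-G*h_j|\le C\eta^{-2}R^{-\gamma}\ \text{ for }|x|\le\sqrt R .
\end{equation}

\begin{proposition}\label{reduction}
If $\tau$ and then $t_0$ are small enough, independently of $k$, there are $(h_j,\zeta_j)\in\cH\times\cZ$, depending continuously on $(t,g,\mu)$, such that
\[
h_j=\Phi_j(\bh)+\zeta_j,\qquad\|h_j-U_{\mu_j}^{p-1}\|=o(1)\qquad(1\le j\le k).
\]
\end{proposition}

\begin{proof}
We first claim that, uniformly for $\bh$ in bounded sets,
\begin{equation}\label{close}
\|\Phi_j(\bh)-\Phi(h_j)\|=o(1),\qquad\|\Phi_j'(\bh)\boldsymbol\phi-\Phi'(h_j)\phi_j\|=o(1)\max_i\|\phi_i\|.
\end{equation}

Consider first $|x|\le\sqrt R$. There $\Phi_j=f(V_j)$. By \eqref{c2} and \eqref{vb}, we have $|V_j|\le C\jp x^{-\beta}$ and $V_j-G_0*h_j=o(1)$. So $\jp x^\gamma|\Phi_j-\Phi(h_j)|$ is $o(1)$ on each fixed ball and is at most $C\jp x^{\gamma-\beta(p-1)}$ throughout the region. By \eqref{beta}, it is $o(1)$ uniformly.

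Now let $|x|>\sqrt R$. There $\jp x^\gamma\Phi(h_j)=o(1)$. The function $\Phi_j$ vanishes if $x+z_j$ lies in another ball. Otherwise, by \eqref{rho} and \eqref{vb},
\[
\jp x^\gamma|\Phi_j|\le C\eta^{-2(p-1)}\rho(x+z_j)^{p-2}=o(1).
\]
This proves the first estimate in \eqref{close}. For the second, note that $\Phi_j'(\bh)\boldsymbol\phi=\pi_j(\cdot+z_j)f'(V_j)\widetilde V_j$, where $\widetilde V_j$ is built from $\boldsymbol\phi$ as $V_j$ is from $\bh$. The same argument applies, because $f'$ is continuous and homogeneous of degree $p-2$.

Consider the map on $(\cH\times\cZ)^k$ whose $j$th component is
\[
(h_j,\zeta_j)-\mathbb T^{-1}\big(h_j-\Phi_j(\bh)-\zeta_j,\ \Pi(G_0*h_j-U_{\mu_j})\big).
\]
By \eqref{close} and the continuity of $\Phi'$, there is $r>0$, independent of $k$, with the following property. For small $t$, the map is $\frac12$-Lipschitz on the product of the closed balls of radius $2r$ about $(U^{p-1},0)$. Choose $\tau$ so small that $\|U_{\mu_j}^{p-1}-U^{p-1}\|\le r$. By \eqref{close}, the map moves the point $(U_{\mu_j}^{p-1},0)_j$ by $o(1)$. It therefore has a unique fixed point in the product of balls, at distance $o(1)$ from that point.

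For fixed $k$ and $\bh$, the functions $\Phi_j(\bh)$ depend continuously on $(t,g)$, locally uniformly in $x$. They are also $O(\jp x^{-\gamma(p-1)})$, locally uniformly in $(t,g)$. Hence they are continuous with values in $\cH$, and the fixed point is continuous as well.
\end{proof}

From now on $\bh$ is this solution. Summing the equations gives
\begin{equation}\label{approx}
v=G*h,\qquad h=f(v)+\zeta,\qquad\zeta=\sum_j(-1)^j\zeta_j(\cdot-z_j).
\end{equation}
We also have $h=(-1)^jh_j(\cdot-z_j)$ on $B_j$, and
\begin{equation}\label{shape}
V_j=U_{\mu_j}+o(1)\ \text{ for }|x|\le\sqrt R,\qquad v=o(1)\ \text{ outside }\bigcup_jB_j .
\end{equation}
Thus $v$ is a $k$-chain for small $\tau$ and $t$. By Lemma \ref{virial}, $v\in H^1$. Define
\[
\mathcal F_j=\int\zeta_j\,\partial_1V_j,\qquad\mathcal D_j=\int\zeta_j\Big(x\cdot\nabla V_j+\frac NpV_j\Big),
\]
where $\mathcal D_j$ is used only in case (C). Integration by parts shows that these quantities are continuous in $(t,g,\mu)$. With \eqref{shape}, it also shows that they differ from $\int\zeta_jY_1$ and $\int\zeta_jY_0$ by $(O(\tau)+o(1))\|\zeta_j\|$. Consequently, for small $\tau$ and $t$,
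\begin{equation}\label{kill}
\mathcal F_j=0\ \text{ (and $\mathcal D_j=0$ in case (C))}\quad\Longrightarrow\quad\zeta_j=0 .
\end{equation}

\subsection{The force across a gap}
The forces are much smaller than the error in Proposition \ref{reduction}. We therefore compute them from an exact identity. Put $S_n=\mathcal F_1+\dots+\mathcal F_n$ and $Q=\int U^{p-1}$.

\begin{lemma}\label{force}
We have $S_k=0$, and
\[
S_n=\cN Q^2\big(T_n(g)+O(\tau)+o(1)\big)\qquad(1\le n<k).
\]
\end{lemma}

\begin{proof}
Lemma \ref{virial} with $X=e_1$ gives $S_k=0$. For $n<k$, translate the midpoint of $z_n$ and $z_{n+1}$ to the origin. Let $\vartheta(x_1)$ equal $1$ for $x_1\le-aR/8$, equal $0$ for $x_1\ge aR/8$, and be affine in between. Lemma \ref{virial} with $X=\vartheta e_1$ gives
\begin{equation}\label{Sn}
S_n=\frac1p\int|v|^p\vartheta'+\frac12\iint h(x)h(y)\big(\vartheta(x_1)-\vartheta(y_1)\big)\partial_1G(x-y)\,dx\,dy .
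\end{equation}
Let $\Sigma=\{|x_1|\le aR/4\}$, and let $\Sigma_l=\{lR\le x_1<(l+1)R\}$ for $l\in\mathbb Z$. The centers are $aR$-separated, and $\int\jp x^{-\gamma}dx'=C\jp{x_1}^{-1-s}$. Hence
\begin{equation}\label{slabs}
\sup_\Sigma\rho\le CR^{-\gamma},\quad\int_\Sigma\rho\le CR^{-s},\quad\int_{\Sigma_l}\rho\le C,\quad\int_{\Sigma_l\setminus\bigcup B_i}\rho\le CR^{-s/2}.
\end{equation}

\emph{Short range.} On $\Sigma$ we have $h=f(v)$ and $|v|\le1$. By \eqref{vb} and \eqref{slabs},
\[
\int_\Sigma(|v|^p+h^2)\le C\eta^{-2p}R^{-s-\gamma(p-1)}=C\eta^{-2p}R^{-\alpha-\gamma(p-2)} .
\]
So the first term in \eqref{Sn} is $o(\cN)$. If $|x-y|\le aR/8$ and $\vartheta(x_1)\ne\vartheta(y_1)$, then $x,y\in\Sigma$. Such pairs contribute at most $CR^{-1}\|\mathcal G\|_1\int_\Sigma h^2=o(\cN)$ to the double integral.

\emph{Long range.} Suppose that $|x-y|>aR/8$, $\vartheta(x_1)\ne\vartheta(y_1)$, $x\in\Sigma_l$ and $y\in\Sigma_{l'}$. Then $|x-y|\ge R(1+|l|+|l'|)/C$, and \eqref{tail} gives
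\[
|\partial_1G(x-y)|\le C\cN(1+|l|+|l'|)^{-\gamma-1}.
\]
This bound is summable over $\mathbb Z^2$. By \eqref{slabs} and $|h|\le C\rho$, we may therefore restrict both variables to $\bigcup B_i$, at the cost of an error $o(\cN)$.

Only pairs of balls on opposite sides of the gap now contribute. For $x\in B_i$, $y\in B_j$ and $i\le n<j$, estimate \eqref{tail} yields
\[
\partial_1G(x-y)=\cN\big(-\varphi'(d_{ij})+o(1)d_{ij}^{-\gamma-1}\big).
\]
Finally, $\int_{B_j}h=(-1)^j(\mu_j^{N/p}Q+o(1))$. Summing with the help of \eqref{abssum} proves the lemma.
\end{proof}

\subsection{The scale of each peak at the Sobolev endpoint}

\begin{lemma}\label{scale}
In case \textup{(C)}, with $\omega=\min\{2s,N-2s\}$,
\[
\|G*h_j\|_2^2=M\big(\mu_j^\omega+o(1)\big),\qquad\mathcal D_j=\frac\delta2\|U\|_p^p\big(1-\mu_j^\omega+o(1)\big).
\]
\end{lemma}

\begin{proof}
We have $\|G*h_j\|_2^2=\int m^{-2}|\widehat h_j|^2$, and $h_j-U_{\mu_j}^{p-1}=o(1)$ in $L^1\cap L^2$.

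If $N>4s$, then $m^{-2}\le C|\xi|^{-4s}$, which is locally integrable. Dominated convergence gives $\|G*h_j\|_2^2=\|U_{\mu_j}\|_2^2+o(1)=\mu_j^{2s}\|U\|_2^2+o(1)$ and $M\to\|U\|_2^2$.

If $N\le4s$, then $J=\int_{|\xi|<1}(|\xi|^{2s}+\eta)^{-2}\to\infty$, while each region $|\xi|>r>0$ contributes $O_r(1)$ to both $M$ and $\|G*h_j\|_2^2$. On $|\xi|\le1$,
\[
\Big|\frac m{|\xi|^{2s}+\eta}-1\Big|\le C\delta\big(1+\ln(1/\eta)\big)=o(1).
\]
The functions $\widehat h_j$ are equicontinuous, so
\[
\|G*h_j\|_2^2=(2\pi)^{-N}J\big(\mu_j^{N-2s}Q^2+o(1)\big),\qquad M=(2\pi)^{-N}J\big(Q^2+o(1)\big).
\]
This proves the first formula.

For the second, translate $z_j$ to the origin and multiply \eqref{approx} by $(-1)^j$. Let $B=\{|x|\le\sqrt R\}$ and $B'=\frac12B$. Apply Lemma \ref{virial} with $X=\chi(2x/\sqrt R)\,x$. This field equals $x$ on $B'$, vanishes outside $B$, and has Lipschitz constant at most $C$. The left side of \eqref{A1} is $\int\zeta_j\,x\cdot\nabla V_j$.

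On $B$ we have $|V_j|^p=(h_j-\zeta_j)V_j$ and $|V_j|\le C\jp x^{-\beta}$, with $\beta p=2N$. Using \eqref{c1} and \eqref{vb}, we get
\[
\frac1p\int|V_j|^p\operatorname{div}X=\frac Np\int h_j\,(G*h_j)-\frac Np\int\zeta_jV_j+O(R^{-\kappa}).
\]
In the double integral in \eqref{A1}, the pairs outside $B'\times B'$ contribute at most
\[
C\int_B|h|\;\mathcal G*\big(|h|\mathbf 1_{\R^N\setminus B'}\big).
\]
Outside $B'$ we have $|h|\le CR^{-\gamma/2}+C\sum_{i\ne j}\rho_i$. By \eqref{c1} and \eqref{rho}, this contribution is $O(\eta^{-2}R^{-\gamma/2})$. On $B'\times B'$ the integrand is $h_j(x)h_j(y)(x-y)\cdot\nabla G(x-y)$. Extending its integral to $\R^{2N}$ produces an error of the same size.

The multiplier of the kernel $x\cdot\nabla G$ is $m^{-2}\xi\cdot\nabla m-Nm^{-1}$. Moreover,
\[
\xi\cdot\nabla m=2s(m-\eta)+\delta|\xi|^{2s},\qquad \frac Np-\frac N2+s=0 .
\]
Therefore
\[
\mathcal D_j=\frac\delta2\int\frac{|\xi|^{2s}|\widehat h_j|^2}{m^2}-s\eta\|G*h_j\|_2^2+O(R^{-\kappa}).
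\]
By dominated convergence, the integral equals $\int U_{\mu_j}^p+o(1)=\|U\|_p^p+o(1)$. Since $s\eta M=\frac\delta2\|U\|_p^p$ and $R^{-\kappa}=o(\delta)$, the second formula follows from the first.
\end{proof}

\subsection{Exact mass and proofs of the theorems}
In case (S), \eqref{c2} gives $\|G*h_j\|_2^2=M+o(1)$. In case (C) we use Lemma \ref{scale}. By \eqref{c1}, the cross terms in $\|v\|_2^2$ sum to at most
\[
C\eta^{-4}\sum_{i\ne j}|z_i-z_j|^{-\gamma}=o(1)\,k .
\]
Hence, for small $\tau$ and $t$, the function $u$ in \eqref{rescale} satisfies
\begin{equation}\label{mass}
\tfrac12k\,\mathfrak m(t)\le\|u\|_2^2\le2k\,\mathfrak m(t),\qquad
\mathfrak m(t):=\Big(\frac2\delta\Big)^{\frac2{p-2}}\eps^{N-\frac{4s}{p-2}}M .
\end{equation}
The function $\mathfrak m$ is positive and continuous. We now fix $\tau$, and then $t_0$, so small that all the preceding statements hold. We also require the error in Lemma \ref{force} to be less than $\kappa_0$, and the error in the formula for $\mathcal D_j$ to be less than $|1-(1\pm\tau)^\omega|$. These choices do not depend on $k$.

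\begin{proposition}\label{chain}
Let $2<p\le2_s^*$, $k\ge1$ and $c>0$. Suppose that $\mathfrak m$ takes both values $c^2/(4k)$ and $4c^2/k$ on $(0,t_0]$. Then \eqref{P} has a $k$-chain solution $u\in H^1\cap L^\infty$, with $\lambda=\eta\Lambda$ evaluated at some $t\in(0,t_0]$ for which \eqref{mass} holds.
\end{proposition}

\begin{proof}
Let $\mathfrak m(t_1)=c^2/(4k)$ and $\mathfrak m(t_2)=4c^2/k$. Consider the box in which $t$ lies between $t_1$ and $t_2$, $g\in[a,b]^{k-1}$ and, in case (C), $\mu\in[1-\tau,1+\tau]^k$. On this box:
\begin{itemize}
\item $\|u\|_2^2-c^2$ is negative at $t=t_1$ and positive at $t=t_2$, by \eqref{mass};
\item for $n<k$, $S_n$ is negative at $g_n=a$ and positive at $g_n=b$, by Lemmas \ref{balance} and \ref{force};
\item in case (C), $\mathcal D_j$ is positive at $\mu_j=1-\tau$ and negative at $\mu_j=1+\tau$, by Lemma \ref{scale}.
\end{itemize}
These functions are continuous, so they have a common zero by the Poincar\'e--Miranda theorem. Since $S_k=0$, all the $\mathcal F_j$ vanish at that point, and \eqref{kill} gives $\zeta=0$. Thus $m(D)v=f(v)$, and $u$ solves \eqref{P}.
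\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}(2)]
If $p\le2+4s/N$, then $\mathfrak m(t)\to\infty$ as $t\to0$. So $\mathfrak m$ takes every value in $[\mathfrak m(t_0),\infty)$. Apply Proposition \ref{chain}, and take $c_0^2=4\mathfrak m(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By \eqref{logs},
\[
\mathfrak m(t)=\eps^{N-4s/(p-2)+o(1)}\to0,\qquad\eta\Lambda=\eps^{-2s+o(1)}.
\]
Hence Proposition \ref{chain} applies to every $k\ge4c^2/\mathfrak m(t_0)$. By \eqref{mass}, the corresponding $t$ satisfies $\mathfrak m(t)\asymp1/k$. In particular $t\to0$ as $k\to\infty$, and eliminating $\eps$ gives the formula for $\lambda_k$.

Put $\theta=N(p-2)/(2sp)$. For large $k$, Lemma \ref{poho} and the identity $A+\lambda c^2=P$ give
\begin{equation}\label{final}
\theta\lambda c^2=\frac qs+(1-\theta)A,\qquad I=\Big(\frac12-\frac1{\theta p}\Big)A-\frac q{s\theta p}.
\end{equation}
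Here $\theta\le1$ and $\theta p>2$. By \eqref{Aq}, the first identity and $\lambda_k\to\infty$ force $A(u_k)\to\infty$. The second identity, together with \eqref{Aq} for large $L$, then gives $I(u_k)\to\infty$.

(2) The exponents $p\le2+4s/N$ were treated in Section 3. If $p>2_s^*$, then $\theta>1$. Every bounded solution with $\lambda>1/(es)$ satisfies \eqref{final}, by Lemma \ref{poho}. By \eqref{Aq}, we conclude that $\theta\lambda c^2=q/s-(\theta-1)A\le Cc^2$.
\end{proof}

\appendix
\section{Poho\v zaev identities}

\begin{lemma}\label{virial}
Let $G$ be an even kernel, smooth away from $0$, with $|G|+|x||\nabla G|\in L^1$, whose multiplier is $O(\jp\xi^{-2s})$. Let $v\in L^2\cap L^\infty$ and $\zeta\in C_c^\infty$ satisfy $v=G*h$, where $h=f(v)+\zeta$. Then $v,h\in H^1$. Moreover, for every bounded Lipschitz vector field $X$,
\begin{multline}\label{A1}
\int\zeta\,X\cdot\nabla v=\frac1p\int|v|^p\operatorname{div}X\\
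+\frac12\iint h(x)h(y)\big(X(x)-X(y)\big)\cdot\nabla G(x-y)\,dx\,dy .
\end{multline}
\end{lemma}

\begin{proof}
The function $f$ is locally Lipschitz and $f(0)=0$. So if $v\in H^r$ with $0\le r\le1$, then $h\in H^r$, and hence $v\in H^{r+2s}$. Finitely many iterations give $v,h\in H^1$.

Let $G_r=(1-\chi(\cdot/r))G\in W^{1,1}$. Since $\nabla G_r$ is odd,
\[
\int h\,X\cdot\nabla(G_r*h)=\frac12\iint h(x)h(y)\big(X(x)-X(y)\big)\cdot\nabla G_r(x-y)\,dx\,dy .
\]
As $r\to0$, we have $G_r\to G$ and $|x||\nabla G_r-\nabla G|\to0$ in $L^1$. By Young's inequality the identity passes to the limit. It remains to use
\[
\int f(v)X\cdot\nabla v=-\frac1p\int|v|^p\operatorname{div}X.\qedhere
\]
\end{proof}

\begin{lemma}\label{poho}
Let $p>2$. Every bounded solution of \eqref{P} with $\lambda>1/(es)$ satisfies
\[
sA(u)+q(u)=\frac{N(p-2)}{2p}P(u).
\]
\end{lemma}

\begin{proof}
Let $G$ be the kernel of $(\ell+\lambda)^{-1}$. Apply \eqref{dyadic} to this symbol with the exponent $-s$, and to $(\ell+\lambda)^{-1}-\lambda^{-1}$ with the exponents $s$ and $3s$. This gives $|G|+|x||\nabla G|\in L^1$.

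Now use \eqref{A1} with $v=u$, $\zeta=0$ and $X=\chi(x/L)\,x$. These fields are uniformly Lipschitz, so we may let $L\to\infty$ by dominated convergence. We obtain
\[
0=\frac NpP(u)+\frac12\int\big(\xi\cdot\nabla\ell-N(\ell+\lambda)\big)|\widehat u|^2 .
\]
Since $\xi\cdot\nabla\ell=2s\ell+2|\xi|^{2s}$ and $\int(\ell+\lambda)|\widehat u|^2=P(u)$, this is the stated identity.
\end{proof}

\end{document}
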